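\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{athm}{Theorem}
\renewcommand{\theathm}{\Alph{athm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\fr}{\operatorname{fr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\CG}{\mathrm{C}\Gamma}
\newcommand{\sm}{\smallsetminus}
\newcommand{\bZ}{\mathbb{Z}}

\begin{document}
\title{\Large\bfseries Configuration-section spaces and the height filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Palmer and Tillmann proved homological stability for spaces of particles in a $d$-manifold together with a section of a bundle on their complement, provided that the permitted singularities correspond to one element of $\pi_{d-1}$ of the fibre.

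We give a short proof, which filters these spaces by the number of highest particles in a cube attached to the boundary. It uses no earlier stability theorem, no resolution and no polynomial coefficient systems, and it gives a slightly better stable range.
\end{abstract}

\section{Introduction}

The unordered configuration spaces $C_k(\mathring M)$ of a connected manifold with non-empty boundary are homologically stable, by theorems of McDuff \cite{McD} and Segal \cite{Seg}. Palmer and Tillmann \cite{PT} extended this to particles that are the singularities of a field. For a bundle $\xi$ over $M$, their \emph{configuration-section space} $\CG_k^{c,*}(M;\xi)$ consists of configurations $z\in C_k(\mathring M)$ together with a based section of $\xi$ over $M\sm z$, whose singularity (or ``charge'') at each particle belongs to a given set $c$. Trivial bundles give the configuration-mapping spaces of \cite{EVW}, which include Hurwitz spaces up to homotopy.

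\paragraph{Homological stability.}
Let $X$ be the fibre of $\xi$ and let $d=\dim M$. A set of charges may be viewed as a subset of $[S^{d-1},X]$, and we write $\widetilde c$ for its preimage in $\pi_{d-1}(X)$.

\begin{athm}[Theorem \ref{t:stability}]\label{t:main}
Let $\xi$ be a fibre bundle over a smooth, connected manifold $M$ of dimension $d\geq2$, let $*\in\partial M$, and suppose that $\widetilde c$ has exactly one element. For every abelian group $G$, the stabilisation map
\[
H_i(\CG_k^{c,*}(M;\xi);G)\longrightarrow H_i(\CG_{k+1}^{c,*}(M;\xi);G)
\]
is surjective for $k\geq 2i$ and bijective for $k\geq 2i+1$.
\end{athm}

The manifold need not be compact or orientable. Theorem \ref{t:main} contains the main theorem of \cite{PT}, where the two bounds are $2i+2$ and $2i+4$ over $\bZ$, and $2i$ and $2i+2$ over a field. We do not discuss the supplementary results of that paper on inverting $2$ and on split-injectivity.

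\paragraph{The argument.}
The proof in \cite{PT} extends the monodromy of the bundles $\CG_k^{c,*}(M;\xi)\to C_k(\mathring M)$ to a functor on a braid category and shows that the homology of this functor is polynomial. It then applies Krannich's twisted stability theorem \cite{Kra}, which rests on the high connectivity of a resolution by arcs.

We need none of these steps. Attach two disjoint cubes $P$ and $Q$ to $\partial M$. Stabilise by adding a particle in $P$, and let $R_k$ be the mapping cone of this map from $k-1$ to $k$ particles. Filter $R_k$ by the number $p$ of particles that share the greatest height in $Q$. Such a tie has codimension $p-1$, and below it one sees a copy of $R_{k-p}$. By induction, only $p=1$ and $p=2$ contribute in degrees $i\leq k/2$, so that every class there is a sum of products with one or two particles in $Q$. Stability then follows from the long exact sequence of the cone. The only tools are general position, the Thom isomorphism, the K\"unneth theorem and the Serre spectral sequence. In particular, stability for ordinary configuration spaces is proved along the way.

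\paragraph{Relation with earlier work.}
Sorting particles by one coordinate goes back to Fox and Neuwirth \cite{FN}, and was applied to Hurwitz spaces by Ellenberg, Tran and Westerland \cite{ETW}. Passing from a ball to a general manifold by counting codimensions is an idea of Segal \cite{Seg}. From Randal-Williams \cite{RW} we take the strategy of using two commuting stabilisations, one of which acts on the cone of the other both surjectively and trivially; he obtains surjectivity from a resolution by injective words. The role of degree-one classes on two objects at the edge of the stable range appears, for families of groups, in work of Hepworth \cite{Hep}.

The closest method that we know of is that of Ma \cite{Ma}, for Hurwitz spaces over the disc and braided vector spaces. He filters cones of left and right stabilisation on the Fox--Neuwirth cobar complex, so that the graded pieces are tensor products involving smaller cones. Our filtration is a geometric one of the same kind. It is defined inside a single cube and its differentials are never computed, which is why it applies to all $M$, $d$ and $\xi$ at once.

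\paragraph{Outline.}
Section \ref{s:spaces} defines the spaces and their gluing maps. Section \ref{s:stab} compares different stabilisation maps, section \ref{s:height} studies the filtration, and section \ref{s:products} carries out the induction.

\section{Configuration-section spaces}\label{s:spaces}

Fix $M$, $\xi$ and $*$ as in Theorem \ref{t:main}, and a point $x_0$ of the fibre $X$ over $*$.

\begin{defn}[\emph{Configuration-section spaces} {\cite[\S3]{PT}}]
Homotopy classes of sections of $\xi$ on small punctured discs form a covering space of $\mathring M$, with fibre $[S^{d-1},X]$. A \emph{charge} is a component of this covering space. Given a set $c$ of charges, a section defined away from a finite set $z\subset\mathring M$ is \emph{admissible} if its charge at each point of $z$ lies in $c$. This depends only on the homotopy class of the section.

The space $\CG_k^{c,*}(M;\xi)$ consists of the pairs $(z,s)$ with $z\in C_k(\mathring M)$ and $s$ an admissible section over $M\sm z$ such that $s(*)=x_0$. It is topologised as a fibre bundle over $C_k(\mathring M)$. The fibres have the compact-open topology, and local trivialisations drag the section along with the particles, using automorphisms of $\xi$ supported in small balls around them.
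\end{defn}

\begin{notation}[\emph{The strip}]
Put $I=[0,1]$. Choose a disc $D=[0,3]\times I^{d-2}$ in $\partial M$ containing $*$, and trivialise $\xi$ over it. Form $\hat M$ by attaching the \emph{strip} $D\times[0,\infty)$ to $M$ along $D\times\{0\}$, and extend $\xi$ by the trivial bundle. Charges for $\hat M$ are the same as charges for $M$. The last coordinate on the strip is the \emph{height}. A section is \emph{trivial} on a subset of the strip if it is constant there with value $x_0$.

Over the strip, $c$ is a subset of $[S^{d-1},X]$. We assume throughout that
\begin{equation}\label{eq:hyp}
\text{its preimage } \widetilde c\subseteq\pi_{d-1}(X,x_0)\text{ has exactly one element.}
\end{equation}
We use the following subspaces of $\hat M$ (see Figure \ref{fig}):
\[
P=[0,1]\times I^{d-2}\times[0,1],\qquad Q=[2,3]\times I^{d-2}\times[0,1],\qquad M_t=M\cup(D\times[0,t]).
\]
An \emph{enlargement} is one of $M$, $M\cup P$, $M\cup Q$, $M\cup P\cup Q$ and $M_t$. A \emph{region} is an enlargement or one of $P$, $Q$ and $D\times[0,t]$. For a region $N$, we write $\mathring N$ for its interior as a manifold and $\fr N$ for its frontier as a subset of $\hat M$. Thus $\fr M=D$, and $\fr Q$ is the union of the bottom of $Q$, its top, and the side facing $P$.

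A closed collar $\partial M\times[-1,0]$ extends the height to negative values. Replacing the height $v$ by $(1-\tau)v-\tau/(v+2)$, for $\tau\in I$, defines an isotopy of embeddings $e_\tau\colon\hat M\to\hat M$, fixed on the rest of $M$. It starts at the identity, never increases height, carries the interior of each enlargement into itself, and satisfies $e_1(\hat M)\subseteq\mathring M$.
\end{notation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.3]
\fill[black!8] (-1.5,-0.9) rectangle (4.5,0);
\fill[black!8] (0,0) rectangle (1,1);
\fill[black!8] (2,0) rectangle (3,1);
\draw (-1.5,0)--(0,0)--(0,1) (3,1)--(3,0)--(4.5,0);
\draw[dashed] (0,1)--(0,1.6) (3,1)--(3,1.6);
\draw[dotted] (0,0)--(1,0) (2,0)--(3,0);
\draw[very thick] (0,1)--(1,1)--(1,0)--(2,0)--(2,1)--(3,1);
\foreach \x/\y in {0.5/0.5,2.3/0.7,2.75/0.7,2.5/0.3,0.9/-0.5,3.3/-0.4}
  \fill (\x,\y) circle (1.2pt);
\node at (0.5,1.25) {$P$};
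\node at (2.5,1.25) {$Q$};
\node at (-1,-0.45) {$M$};
\draw[->] (3.7,0.2)--node[right]{\small height}(3.7,1.3);
\end{tikzpicture}
\caption{The region $M\cup P\cup Q$ for $d=2$, with its frontier in bold. Two particles share the greatest height in $Q$.}
\label{fig}
\end{figure}

\begin{defn}[\emph{Fields on a region}]
For a region $N$, let $E_k(N)\to C_k(\mathring N)$ be the bundle whose fibre over $z$ is the space of admissible sections over $N\sm z$ that are trivial on $\fr N$. We call its points \emph{fields}, and put $E_k(N)=\varnothing$ for $k<0$. Fields on regions with disjoint interiors may be glued together. If $N\subseteq N'$ and $N'\sm N$ lies in the strip, we regard $E_k(N)$ as a subspace of $E_k(N')$ by extending fields trivially.
\end{defn}

\begin{lem}\label{l:trivial}
Let $N$ be a region, let $z\in C_k(\mathring N)$, and let $S\subseteq S'\subseteq N\sm z$ be contractible compact polyhedra in the strip. Among admissible sections over $N\sm z$, the inclusion of those trivial on $S'$ into those trivial on $S$ is a weak equivalence.
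\end{lem}
\begin{proof}
It is the inclusion of a fibre of the Serre fibration given by restriction to $S'$. The base $\mathrm{Map}((S',S),(X,x_0))$ is contractible, because $S'$ deformation retracts onto $S$.
\end{proof}

\begin{coro}\label{c:gluing}\leavevmode
\begin{enumerate}
\item[\textup{(i)}] The inclusions of $E_k(M)$ into $\CG_k^{c,*}(M;\xi)$ and into $E_k(N)$, for any enlargement $N$, are weak equivalences.
\item[\textup{(ii)}] For $N=M$ or $M\cup P$, the gluing map $E_l(N)\times E_p(Q)\to E_{l+p}(N\cup Q)$ is a weak equivalence from the fibre over $(z,z')$ to the fibre over $z\cup z'$.
\item[\textup{(iii)}] The fibres of $E_p(P)$ and of $E_p(Q)$ are non-empty and path-connected.
\end{enumerate}
\end{coro}
\begin{proof}
(i) Both maps are weak equivalences on fibres, by Lemma \ref{l:trivial} applied to $\{*\}\subseteq D$ and to $\fr N\subseteq N\cap(D\times[0,\infty))$ respectively. On base spaces, the first is the identity, and the isotopy $e_\tau$ shows that the second is a homotopy equivalence.

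(ii) Apply the lemma to $\fr(N\cup Q)\subseteq\fr N\cup\fr Q$. Each of these is the product of a tree with $I^{d-2}$.

(iii) By the lemma, we may replace the frontier of the cube by one of its points. A cube with $p$ punctures is based homotopy equivalent to a wedge of $p$ spheres, one around each puncture. The set of components of the fibre is therefore $\widetilde c^{\,p}$, which is a point by \eqref{eq:hyp}.
\end{proof}

Fix an abelian group $G$. Using (i), we identify the homology with coefficients in $G$ of all the spaces appearing there, and denote it by $H_*(E_k)$.

\section{Stabilisation maps}\label{s:stab}

Gluing on a field $\gamma\in E_l(D\times[0,t])$ defines a map $E_k(M)\to E_{k+l}(M_t)$, and hence
\[
T_\gamma\colon H_*(E_k)\longrightarrow H_*(E_{k+l}),
\]
which depends only on the path-component of $\gamma$. If $\gamma\delta$ denotes the field obtained by stacking $\delta$ on top of $\gamma$, then $T_{\gamma\delta}=T_\delta T_\gamma$. Indeed, gluing $\delta$ on top of $M_t$ induces $T_\delta$, as one sees by restricting to fields on $M$ and sliding $\delta$ down the strip.

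\begin{defn}[\emph{Stabilisation maps}]
A \emph{stabilisation map} is a map $T_\gamma$ with $\gamma\in E_1(D\times I)$. The map of \cite[\S7]{PT} is obtained from a particular choice of $\gamma$.
\end{defn}

The following lemma shows that the choice does not matter for our purposes. For Hurwitz spaces there is a similar comparison of left and right multiplication in \cite{LL}.

\begin{lem}\label{l:same}
All stabilisation maps $H_i(E_k)\to H_i(E_{k+1})$ have the same kernel and the same image.
\end{lem}
\begin{proof}
Fix a vertex $y$ of $D$. For a field $\gamma$ on $D\times[0,t]$, let $\omega(\gamma)\in\pi_1(X,x_0)$ be the class of its restriction to the edge $\{y\}\times[0,t]$. This is multiplicative under stacking. Every element of $\pi_1(X,x_0)$ is attained by a field without particles, namely one that depends only on the height.

Two one-particle fields on $D\times[0,t]$ with the same value of $\omega$ lie in the same path-component. To see this, first move their particles to the same position. The punctured box deformation retracts onto the union of its two ends, the edge $\{y\}\times[0,t]$, and a sphere that surrounds the particle and touches the bottom end at one point. Both fields are trivial on the ends. On the edge they are homotopic relative to its endpoints, and on the sphere they are based homotopic by \eqref{eq:hyp}.

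Now let $\gamma,\gamma'\in E_1(D\times I)$, and choose $\delta,\delta'\in E_0(D\times I)$ with $\omega(\gamma\delta)=\omega(\delta'\gamma)=\omega(\gamma')$. Then $\gamma\delta$, $\delta'\gamma$ and $\gamma'$ lie in one component of $E_1(D\times[0,2])$, so
\[
T_{\gamma'}=T_\delta T_\gamma=T_\gamma T_{\delta'}.
\]
Hence $\ker T_\gamma\subseteq\ker T_{\gamma'}$ and $\im T_{\gamma'}\subseteq\im T_\gamma$. The reverse inclusions follow by symmetry.
\end{proof}

\section{The height filtration}\label{s:height}

In this section $N$ is either $M$ or $M\cup P$, and $W$ is the interior of $N\cup Q$. The results are proved for integral homology, and so hold with any coefficients.

\begin{defn}[\emph{The height filtration}]
Let $U_p\subseteq C_k(W)$ be the open set of configurations $z$ such that $z\cap\mathring Q$ is non-empty and has at most $p$ points of greatest height. Thus $U_0=\varnothing$, and $U_k=U_{k+1}=\cdots$ is the set of all configurations that meet $\mathring Q$. Write $F_p=F_pE_k(N\cup Q)$ for the preimage of $U_p$ in $E_k(N\cup Q)$.

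For $p\geq1$, put $A_p=E_p(Q)$, and let $A_p'\subseteq A_p$ consist of the fields whose particles do not all have the same height.
\end{defn}

Note that $A_1'$ is empty, while $A_1$ and $A_2'$ are non-empty and path-connected. Indeed, their fibres are path-connected by Corollary \ref{c:gluing}(iii), and their base spaces become convex sets once the particles are ordered by height.

We use two standard facts.
\begin{itemize}
\item[(S)] For a fibration $E\to B$ and an open set $B_0\subseteq B$, there is a natural Serre spectral sequence $H_*(B,B_0;\mathcal H_*(\text{fibre}))\Rightarrow H_*(E,E|_{B_0})$.
\item[(T)] Let $L$ be a submanifold of codimension $r$ in a manifold $B$, closed as a subset, and let $\mathcal O$ be the orientation system of its normal bundle. For each local system $\mathcal V$ on $B$ there is a Thom isomorphism $H_i(B,B\sm L;\mathcal V)\cong H_{i-r}(L;\mathcal V\otimes\mathcal O)$, natural for inclusions of open subsets of $B$.
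\end{itemize}

\begin{lem}\label{l:layers}
Let $p\geq1$. Then $H_i(A_p,A_p')=0$ for $i<p-1$, and the gluing map
\[
E_{k-p}(N)\times(A_p,A_p')\longrightarrow(F_p,F_{p-1})
\]
induces an isomorphism on homology.
\end{lem}
\begin{proof}
The configurations whose points all have the same height form a closed submanifold of $C_p(\mathring Q)$ of codimension $p-1$. The first statement follows from (T) and (S).

For the second we may assume that $p\leq k$, since otherwise both sides have zero homology. The set $L=U_p\sm U_{p-1}$ is a closed submanifold of $U_p$, defined locally by the equality of $p$ heights. The gluing map covers the inclusion of the open subset
\[
B=C_{k-p}(\mathring N)\times C_p(\mathring Q)\subseteq U_p,
\]
and $E_{k-p}(N)\times A_p'$ is the part of its source lying over $B\sm L$.

Given a configuration in $L$, keep its $p$ highest points in $\mathring Q$ fixed and apply $e_\tau$ to the others. This deforms $L$ into $B\cap L$ and carries $B\cap L$ into itself, so $B\cap L\hookrightarrow L$ is a homotopy equivalence. By (T), the inclusion $(B,B\sm L)\to(U_p,U_{p-1})$ is an isomorphism on homology with coefficients in any local system on $U_p$. The gluing map is a weak equivalence on fibres by Corollary \ref{c:gluing}(ii), so (S) completes the proof.
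\end{proof}

\begin{lem}\label{l:exhaust}
We have $H_i(E_k(N\cup Q),F_k)=0$ for $i<k$.
\end{lem}
\begin{proof}
By (S), it is enough to show that the pair $(C_k(W),U_k)$ is $(k-1)$-connected. Consider a map $f\colon(I^i,\partial I^i)\to(C_k(W),U_k)$ with $i<k$. By compactness, some compact set $K\subset\mathring Q$ meets $f(x)$ for every $x\in\partial I^i$. Choose a smooth triangulation of $W$ with a closed $d$-simplex $\Delta$ inside $\mathring Q$. After moving the triangulation by a compactly supported diffeomorphism of $\mathring Q\cong\mathbb R^d$, we may assume that $K\subset\mathring\Delta$.

The configurations contained in the $(d-1)$-skeleton form a countable union of submanifolds of codimension at least $k>i$. After a small homotopy of $f$, during which $f(x)$ still meets $\mathring\Delta$ for $x\in\partial I^i$, every $f(x)$ therefore meets an open $d$-simplex. By compactness, there are closed discs $K_1,\dots,K_r$, lying in distinct open $d$-simplices other than $\mathring\Delta$, such that every $f(x)$ meets $\Delta\cup K_1\cup\dots\cup K_r$.

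Since $W$ is connected and $d\geq2$, the manifold $W\sm\Delta$ is connected. It thus has a compactly supported isotopy carrying all the discs $K_1,\dots,K_r$ into $\mathring Q\sm\Delta$: shrink them and move them along arcs. Extend this isotopy by the identity on $\Delta$. It deforms $f$, through maps of pairs, to a map with image in $U_k$.
\end{proof}

\section{Products and stability}\label{s:products}

By Corollary \ref{c:gluing}(i), Theorem \ref{t:main} amounts to the following statement.

\begin{thm}\label{t:stability}
Under the hypothesis \eqref{eq:hyp}, every stabilisation map $H_i(E_k)\to H_i(E_{k+1})$ is surjective for $k\geq2i$ and injective for $k\geq2i+1$.
\end{thm}

Choose $a\in E_1(P)$ and $b\in E_1(Q)=A_1$. Both lie in $E_1(D\times I)$, so they define stabilisation maps $T_a$ and $T_b$. Write $\Ch$ for singular chains. Gluing on $a$ gives two mapping cones,
\begin{align*}
R_k&=\Cone\bigl(\Ch(E_{k-1}(M);G)\longrightarrow\Ch(E_k(M\cup P);G)\bigr),\\
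R_k^+&=\Cone\bigl(\Ch(E_{k-1}(M\cup Q);G)\longrightarrow\Ch(E_k(M\cup P\cup Q);G)\bigr).
\end{align*}
The inclusion $R_k\subseteq R_k^+$ is a quasi-isomorphism by Corollary \ref{c:gluing}(i), and we use it to identify their homology. There is an exact sequence
\begin{equation}\label{eq:les}
H_i(E_{k-1})\xrightarrow{\,T_a\,}H_i(E_k)\xrightarrow{\;j\;}H_i(R_k)\xrightarrow{\;\partial\;}H_{i-1}(E_{k-1})\xrightarrow{\,T_a\,}H_{i-1}(E_k).
\end{equation}
As $P$ and $Q$ are disjoint, gluing on $a$ commutes strictly with gluing on a field in $Q$. The cross product therefore gives chain maps
\begin{equation}\label{eq:product}
R_{k-p}\otimes\Ch(A_p)\longrightarrow R_k^+,
\end{equation}
where chains on $A_p$ are always integral. So a class $q\in H_*(A_p)$ defines operations $x\mapsto x\cdot q$, both from $H_*(E_{k-p})$ to $H_*(E_k)$ and from $H_*(R_{k-p})$ to $H_*(R_k)$, and these commute with $j$ and $\partial$. Viewing $b$ as a class in $H_0(A_1)$, we have $x\cdot b=T_bx$ for $x\in H_*(E_{k-1})$.

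The filtration enters through the next proposition.

\begin{prop}\label{p:generation}
Let $k\geq1$, and suppose that $H_n(R_l)=0$ whenever $2n<l<k$. If $2i\leq k$, then $H_i(R_k)$ is generated by the classes
\[
x\cdot b\quad\text{with } x\in H_i(R_{k-1}),\qquad\qquad y\cdot q\quad\text{with } y\in H_{i-1}(R_{k-2}),\ q\in H_1(A_2).
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{t:stability}]
We prove two statements together, by induction on $k$:
\begin{itemize}
\item[$(1_k)$] $\partial$ vanishes on $H_i(R_k)$ for $2i\leq k$;
\item[$(2_k)$] $H_i(R_k)=0$ for $2i<k$.
\end{itemize}
Both hold for $k\leq0$, because $E_l$ is empty for $l<0$. Let $k\geq1$ and $2i\leq k$. By induction, Proposition \ref{p:generation} applies, so it suffices to examine its generators.

By \eqref{eq:les} and Lemma \ref{l:same}, we have $\partial x\in\ker T_a=\ker T_b$. Hence $\partial(x\cdot b)=T_b\partial x=0$. Also $\partial(y\cdot q)=(\partial y)\cdot q=0$ by $(1_{k-2})$. This proves $(1_k)$.

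Suppose now that $2i<k$. Then $y=0$ by $(2_{k-2})$. By $(1_{k-1})$, we may write $x=j(u)$ with $u\in H_i(E_{k-1})$. Hence $x\cdot b=j(T_bu)$, which is zero because $\im T_b=\im T_a$ by Lemma \ref{l:same}. This proves $(2_k)$.

Finally, $(2_{k+1})$ shows that $T_a\colon H_i(E_k)\to H_i(E_{k+1})$ is surjective for $2i\leq k$, and $(1_{k+1})$ in degree $i+1$ shows that it is injective for $2i+1\leq k$. By Lemma \ref{l:same}, the same holds for every stabilisation map.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:generation}]
Gluing on $a$ does not affect the particles in $Q$, so it maps $F_pE_{k-1}(M\cup Q)$ into $F_pE_k(M\cup P\cup Q)$. The cones of these restrictions form a filtration
\[
0=\mathcal F_0\subseteq\mathcal F_1\subseteq\dots\subseteq\mathcal F_k=\mathcal F_{k+1}=\cdots\subseteq R_k^+,
\]
and the product \eqref{eq:product} takes values in $\mathcal F_p$.

Apply the lemmas of section \ref{s:height} to $N=M$ with $k-1$ particles and to $N=M\cup P$ with $k$ particles, and pass to cones. Lemma \ref{l:exhaust} shows that $R_k^+/\mathcal F_k$ has no homology below degree $k$, and in particular none in degree $i$. Lemma \ref{l:layers} shows that \eqref{eq:product} induces quasi-isomorphisms
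\begin{equation}\label{eq:graded}
R_{k-p}\otimes\Ch(A_p,A_p')\xrightarrow{\;\simeq\;}\mathcal F_p/\mathcal F_{p-1}.
\end{equation}
The first factor has no homology below degree $(k-p)/2$, by hypothesis, and the second has none below degree $p-1$. By the K\"unneth theorem, $\mathcal F_p/\mathcal F_{p-1}$ has no homology below degree $(k+p-2)/2$. For $p\geq3$ this bound exceeds $i$. Hence $H_i(\mathcal F_2)\to H_i(R_k^+)$ is surjective.

Since $2i\leq k$, the hypothesis also says that $R_{k-1}$ has no homology below degree $i$, and $R_{k-2}$ has none below degree $i-1$. By \eqref{eq:graded} and the K\"unneth theorem, the exact sequence of the pair $(\mathcal F_2,\mathcal F_1)$ therefore reads
\[
H_i(R_{k-1})\otimes H_0(A_1)\longrightarrow H_i(\mathcal F_2)\longrightarrow H_{i-1}(R_{k-2})\otimes H_1(A_2,A_2').
\]
As $A_2'$ is path-connected, $H_1(A_2)\to H_1(A_2,A_2')$ is surjective, so the right-hand group is generated by the images of the classes $y\cdot q$. As $A_1$ is path-connected, the image of the left-hand group consists of the classes $x\cdot b$. Together these generate $H_i(\mathcal F_2)$, and hence $H_i(R_k^+)=H_i(R_k)$.
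\end{proof}

\begin{rmk}[\emph{The stable range}]
Neither bound in Theorem \ref{t:main} can be lowered by one in general. If $X$ is a point and $M=D^2$, the map on $H_1(-;\bZ)$ from one particle to two is $0\to\bZ$, which is not surjective. For injectivity, let $M$ be a torus with one boundary component, let $\xi$ be trivial with fibre $K(\bZ/2,1)$, and let $c$ be the non-zero charge. Then $E_0(M)$ has four components, indexed by $H^1(M;\bZ/2)$. Pushing a particle around a loop changes the monodromy along each curve by its intersection number with that loop, so $E_1(M)$ is connected.
\end{rmk}

\end{document}
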